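\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\app{{\rm app}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical focusing of spherical pulses]{Supercritical Focusing of Spherical Pulses in $\R^{1+3}$: Optimal Absorption, Transmitted Profile and Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spherical pulses which focus at a point, for a wave equation whose nonlinearity $a|\d_tu|^{p-1}\d_tu$ is supercritical there. In the dissipative case, we find the optimal rate of absorption in $L^\infty$, and the leading term of the solution at and beyond the focus. For $p>2$, this term has the critical amplitude and depends only on the sign of the incoming profile. The proof rests on an optimal modulus of continuity for the outgoing wave. It holds for all bounded spherical waves, so it covers wave trains too. In the accretive case, each solution of small enough wavelength blows up, and we find the asymptotics of its lifespan.
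\end{abstract}
\maketitle

\section{Introduction}

This paper is about the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{eq:pb}
\left\{
\begin{aligned}
&\square u^\e+a\,\e^\alpha|\d_tu^\e|^{p-1}\d_tu^\e=0\quad\text{in }\R_+\times\R^3,\\
&u^\e\big|_{t=0}=\e U_0\Big(r,\frac{r-r_0}{\e}\Big),\qquad
\d_tu^\e\big|_{t=0}=U_1\Big(r,\frac{r-r_0}{\e}\Big).
\end{aligned}
\right.
\end{equation}
Here $r$ is the distance to the origin, $r_0>0$, and $a\neq0$ is real. The $U_j(r,z)$ are smooth real functions which vanish for $|z|\ge z_0$. The factor $\e^\alpha$ encodes the amplitude: if $J=\alpha/(p-1)$, then $\e^Ju^\e$ solves the equation with coupling constant $a$. The data split into two pulses, one of which reaches the origin at time $r_0$.

Carles and Rauch studied \eqref{eq:pb} in \cite{CR1,CR2,CR3}. For $p>2$ and $a>0$, they found three regimes.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
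\hline
$\alpha>p-2$ & $\alpha=p-2$ & $0\le\alpha<p-2$\\
\hline
linear crossing & nonlinear scattering & absorption\\
\hline
\end{tabular}
\end{center}
\medskip
We work in the whole range of their supercritical theorem \cite[Theorem~1.2]{CR3},
\begin{equation}\label{eq:range}
0\le\alpha<p-2\qquad\text{or}\qquad\alpha=0=p-2.
\end{equation}
That theorem says that for $a>0$ the wave which leaves the focus is $o(1)$ in $L^\infty$, and that for $a<0$ the family of solutions is unbounded. It gives neither the size nor the shape of what is transmitted, and does not say that an individual solution blows up. These are the questions we address.

Absorption was discovered for wave trains by Joly, M\'etivier and Rauch \cite{JMR1,JMR2}, who work in integral norms. The same authors \cite{JMR3}, and then Liang \cite{Li}, showed that a singularity carried by a focusing cone is partly smoothed, in the Sobolev scale. Our main tool is a pointwise estimate which quantifies both effects, with no assumption on the structure of the incoming wave.

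We use the unknowns of \cite{CR3}, $v^\e_\mp=(\d_t\pm\d_r)(ru^\e)$. With $G(s)=|s|^{p-1}s$, they satisfy
\begin{gather}
(\d_t\pm\d_r)v_\pm=-a2^{-p}\e^\alpha r^{1-p}G(v_-+v_+),\qquad (v_-+v_+)\big|_{r=0}=0,\label{eq:v}\\
v_\mp\big|_{t=0}=(P_\mp\pm\e P_1)\Big(r,\frac{r-r_0}{\e}\Big),\label{eq:data}
\end{gather}
where $P_\mp=rU_1\pm r\d_zU_0$ and $P_1=U_0+r\d_rU_0$. Set
\[
\gamma=\frac1{p-1},\qquad\beta=1-\gamma=\frac{p-2}{p-1},\qquad
\kappa=\big(|a|2^{-p}\e^\alpha\big)^\gamma,
\]
\[
\omega(r)=\min(r,1)^\beta\ \text{ if }p>2,\qquad
\omega(r)=\frac1{2+\log_+(1/r)}\ \text{ if }p=2.
\]

\begin{theo}[Arbitrary spherical waves]\label{th:mod}
Let $a>0$ and $p\ge2$. Let $v$ be a real, locally Lipschitz solution of \eqref{eq:v} in $\{0\le r\le t\}$, with $\kappa|v_\pm|\le M$. For $\delta>0$ there is $C$, depending only on $p$, $M$ and $\delta$, such that in $\{t-r\ge\delta\}$,
\[
\kappa|(v_-+v_+)(t,r)|\le C\omega(r),\qquad
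\kappa|v_+(t,r)-v_+(t',r')|\le C\omega\big(|t-t'|+|r-r'|\big).
\]
\end{theo}

For pulses, the size of the transmitted wave turns out to be
\[
\mu_\e:=\frac{\omega(\e)}{\kappa},\qquad\text{that is,}\quad
\mu_\e=\Big(\frac{2^p}{a}\Big)^\gamma\e^{\frac{p-2-\alpha}{p-1}}\ \text{ if }p>2.
\]
Let $P(z)=P_-(r_0,z)$ be the incoming profile. We assume $P\not\equiv0$, and put $z_1=\max\operatorname{supp}P$ and $\sigma=\operatorname{sgn}P$, with $\operatorname{sgn}0=0$. For $p>2$, the crossing is governed by a problem with infinite incoming data, posed for $(\tau,\rho)\in\R\times\R_+$:
\begin{equation}\label{eq:Psi}
\left\{
\begin{aligned}
&(\d_\tau\pm\d_\rho)\Psi_\pm=-\rho^{1-p}G(\Psi_-+\Psi_+),\qquad(\Psi_-+\Psi_+)\big|_{\rho=0}=0,\\
&\Psi_\pm=0\quad\text{for }\tau+\rho\le-z_0,\\
&\Psi_--\beta^\gamma\rho^\beta\sigma(\tau+\rho)\to0\quad\text{uniformly as }\tau-\rho\to-\infty.
\end{aligned}
\right.
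\end{equation}
The equations are understood along characteristics, see Definition~\ref{def:sol}.

\begin{theo}[Dissipative case]\label{th:diss}
Assume \eqref{eq:range} and $a>0$. Let $v^\e$ solve \eqref{eq:v}--\eqref{eq:data}.

\noindent$\bullet$ There is $C$ such that for small $\e$ and all $t\ge0$,
\begin{equation}\label{eq:rate}
\|v^\e_\pm(t)\|_{L^\infty(0\le r\le t)}\le C\kappa^{-1}\omega\big((r_0-t)_++\e\big).
\end{equation}
In particular, this norm is $O(\mu_\e)$ for $t\ge r_0-z_0\e$.

\noindent$\bullet$ If $p>2$, then \eqref{eq:Psi} has a unique solution with $\Psi_+$ continuous, and
\begin{equation}\label{eq:asym}
v^\e_\pm(t,r)=\mu_\e\Big(\Psi_\pm\Big(\frac{t-r_0}\e,\frac r\e\Big)+o(1)\Big),\qquad0\le r\le t<\infty.
\end{equation}
For $v_+^\e$ the error is uniform. For $v_-^\e$ it is uniform outside the layer $|t+r-r_0|<z_0\e$, and tends to zero at each fixed $(\tau,\rho)$ inside. One has $\Psi(\tau,\cdot)\not\equiv0$ for every $\tau<z_1$. The transmitted profile
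\[
\Psi_{\rm out}(s)=\lim_{\rho\to\infty}\Psi_+(s+\rho,\rho)
\]
exists. It is not identically zero if $\int\sigma\neq0$, or if $P$ has no zero in some interval $]z_1-\delta,z_1[$.

\noindent$\bullet$ If $p=2$, then uniformly for $0\le r\le t<\infty$, with $z=(t-r-r_0)/\e$,
\begin{equation}\label{eq:asym2}
v_+^\e(t,r)=\frac{-P(z)}{1+\frac a4|P(z)|\log\frac{r+\e}{\e^2}}
+O\Big(\frac{\log|\log\e|}{|\log\e|^2}\Big).
\end{equation}
In the same region, $v_-^\e$ is of the order of this error when $t+r\ge r_0+z_0\e$.
\end{theo}

\begin{rema}
The rate $\mu_\e$ is attained by every pulse while it crosses the focus. At a fixed time $T>r_0$, the norm $\|v^\e_+(T)\|_{L^\infty(0\le r\le T)}$ is equivalent to $2/(a|\log\e|)$ if $p=2$. It is of exact order $\mu_\e$ if $p>2$ and $\Psi_{\rm out}\not\equiv0$. Taking $\alpha=0$ and $P\ge0$, we also see that the modulus of continuity in Theorem~\ref{th:mod} cannot be replaced by any $o(\omega)$.

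For $p>2$, the amplitude $\e^J\mu_\e$ is a constant times $\e^\beta$. So whatever $J\in[0,\beta[$ is, the focus cuts the pulse down to the critical size of \cite{CR2}, and retains only its sign.
\end{rema}

\begin{rema}
The proof in \cite{CR3} uses the compact support of the profiles, and wave trains are left there for future work. Suppose that the $U_j$ are periodic in $z$ and compactly supported in $r>0$. Then Theorem~\ref{th:mod} applies with $M$ independent of $\e$, by Lemma~\ref{lem:exist}. In $\{t-r\ge\delta\}$, the oscillation of $v_+^\e$ over a wavelength is therefore uniformly $O(\mu_\e)$.
\end{rema}

For the accretive equation, put
\[
m_\pm=\max_z|P_\pm(r_0,z)|,\qquad
I_\pm(t)=(p-1)\kappa^{p-1}\int_0^t(r_0\pm s)^{1-p}ds.
\]
Define $T_\app^\e\in\,]0,r_0[$ by $\max_\pm m_\pm^{p-1}I_\pm(T^\e_\app)=1$.

\begin{theo}[Accretive case]\label{th:acc}
Assume \eqref{eq:range} and $a<0$. For each small $\e$, the solution of \eqref{eq:v}--\eqref{eq:data} blows up in $L^\infty$ at a time $T^\e<r_0-z_0\e$, and $r_0-T^\e\sim r_0-T^\e_\app$ as $\e\to0$. If $\alpha=0$, then $T^\e_\app$ does not depend on $\e$. If $\alpha>0$, then
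\[
r_0-T^\e\sim\Big(\frac{p-1}{p-2}\,\frac{|a|}{2^p}\,m_-^{p-1}\,\e^\alpha\Big)^{\frac1{p-2}}.
\]
\end{theo}

\begin{rema}
Two questions remain. For $p>2$, we do not know whether $\Psi_{\rm out}$ can vanish identically when $\int\sigma=0$ and the zeros of $P$ accumulate at $z_1$ from the left. Also, our proofs use the order of $\R$, and say nothing about non-real $a$. See \cite{CL} for a conservative model.
\end{rema}

Section~\ref{sec:comp} collects comparison principles. Theorems~\ref{th:mod}, \ref{th:diss} and \ref{th:acc} are proved in Sections~\ref{sec:reg}, \ref{sec:diss} and \ref{sec:acc}. Constants $C$ and $c$ never depend on $\e$.

\section{General comparison results}\label{sec:comp}

Until Section~\ref{sec:acc}, $a>0$. Put
\[
x=\frac{t+r-r_0}2,\quad y=\frac{t-r-r_0}2,\quad
f=\kappa v_-,\quad h=-\kappa v_+,\quad w=f-h.
\]
Then $r=x-y$. With $q=1-1/p$, \eqref{eq:v} reads
\begin{equation}\label{eq:fh}
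\d_yf=-N,\qquad\d_xh=N,\qquad N:=r^{1-p}G(w)=G(r^{-q}w),\qquad w\big|_{r=0}=0.
\end{equation}
This system is invariant under change of sign, time translations, and the dilations
\begin{equation}\label{eq:dil}
(f,h)\mapsto\lambda^{-\beta}(f,h)(\lambda x,\lambda y).
\end{equation}

\begin{defin}\label{def:sol}
A solution is a locally bounded Borel pair $(f,h)$, with $N$ locally integrable, which satisfies \eqref{eq:fh} in integrated form along every characteristic, up to the axis $r=0$. A supersolution is a Lipschitz pair with $\d_yf\ge-N$, $\d_xh\ge N$ and $w|_{r=0}=0$.
\end{defin}

For a Lipschitz solution, $w=O(r)$. Thus $N$ is continuous and vanishes on the axis.

The next lemma is a form of the known contraction properties of one-dimensional dissipative waves, see \cite{JMR1,CR3,Ha,WY}. Its $L^1$ version is familiar for kinetic models of Carleman type. Let
\[
Q=\{x_0\le x\le x_1,\ y_0\le y\le y_1,\ y\le x\}.
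\]
The \emph{entering values} of a pair are those of $f$ on $Q\cap\{y=y_0\}$ and of $h$ on $Q\cap\{x=x_0\}$. Its \emph{leaving values} are those of $f$ on $Q\cap\{y=y_1\}$ and of $h$ on $Q\cap\{x=x_1\}$. When $x_0=y_0$ and $x_1=y_1$, we call $Q$ a triangle of size $x_1-x_0$. Only $f$ enters a triangle.

\begin{lem}\label{lem:comp}
{\rm(a)} For two solutions in $Q$, the $L^1$ distance between the leaving values is at most that between the entering values.

\noindent{\rm(b)} If the entering values of a continuous solution are below those of a supersolution, or of another continuous solution, then the same order holds in $Q$. In particular, the uniform distance between two continuous solutions is at most that between their entering values.
\end{lem}

\begin{proof}
Let $(f,h)$ be a solution, and $(\bar f,\bar h)$ a solution or a supersolution. Since $G$ is increasing,
\begin{equation}\label{eq:kato}
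\d_y(f-\bar f)_++\d_x(h-\bar h)_+\le-(N-\bar N)\big(\mathbf 1_{f>\bar f}-\mathbf 1_{h>\bar h}\big)\le0.
\end{equation}
Integrate over $Q$. The two terms on the axis cancel. Exchanging the pairs gives (a), and varying $x_1,y_1$ gives the order in (b). For the last claim, note that adding the same constant to $\bar f$ and $\bar h$ preserves \eqref{eq:fh}.
\end{proof}

\begin{lem}\label{lem:ode}
Let $k>0$ be continuous on $[s_0,s_1]$, and let $\phi,\tilde\phi$ be absolutely continuous there.

\noindent{\rm(a)} If $\phi'=-kG(\phi-g)$ and $\tilde\phi'=-kG(\tilde\phi-\tilde g)$, then
\[
|\phi-\tilde\phi|\le\max\big(|\phi-\tilde\phi|(s_0),\ \sup|g-\tilde g|\big).
\]
{\rm(b)} If $\phi'\ge k\phi^p$ wherever $\phi>0$, then $\phi(s_0)\le\big((p-1)\int_{s_0}^{s_1}k\big)^{-\gamma}$.
\end{lem}

\begin{proof}
In (a), $|\phi-\tilde\phi|$ decreases wherever it exceeds $|g-\tilde g|$. In (b), if $\phi(s_0)>0$, then $\phi^{1-p}$ stays positive and its derivative is at most $-(p-1)k$.
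\end{proof}

\section{Existence and regularity results}\label{sec:reg}

Global existence follows from a known argument \cite{Ha,WY}, which we recall.

\begin{lem}\label{lem:exist}
For smooth real data with compact support in $r>0$, \eqref{eq:v} has a unique global Lipschitz solution, and $\max_\pm\|v_\pm(t)\|_{L^\infty}$ is nonincreasing.
\end{lem}

\begin{proof}
Replace $r^{1-p}$ by $(r+\eta)^{1-p}$. This regular semilinear problem has a $C^1$ solution as long as it remains bounded. Integrating \eqref{eq:kato} over $[0,t]\times\R_+$ shows that the flow does not increase uniform distances. Compare the solution with zero and with its time translates. We find that it is global, and that $v$ and $\d_tv$ are bounded uniformly in $\eta$. Since $\d_rw=\d_t(f+h)$, we have $|w|\le C\min(r,1)$, so $N$ and $\d_rv$ are uniformly bounded too. Let $\eta\to0$ and use Ascoli's theorem. Uniqueness follows from \eqref{eq:kato}.
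\end{proof}

Let $\Delta_d=\{-d\le y\le x\le0\}$. Denote by $\Omega(d)$ the diameter of the set of all values taken by $f$ and $h$ on $\Delta_d$.

\begin{prop}\label{prop:osc}
Let $(f,h)$ be a Lipschitz solution in $\Delta_2$, with $|f|,|h|\le M$ and $M\ge1$. Then $\Omega(d)\le C(p,M)\,\omega(d)$ for $0<d\le2$.
\end{prop}

For $p>2$, we look at the first place where a modulus of continuity breaks down. This device comes from elliptic and parabolic theory, see \cite{IL,KNV}. Here $x$ plays the role of time. The contradiction will be that $f$ blows up when it is followed backwards along an incoming ray.

\begin{proof}[Proof for $p>2$]
Let $\eta>0$ and $\psi(y)=\eta+4M(-1-y)_+$. We claim that if $B$ is large, depending only on $p$ and $M$, then
\begin{equation}\label{eq:claim}
|h(x,y_2)-h(x,y_1)|<B(y_1-y_2)^\beta+\psi(y_2),\qquad-2\le y_2\le y_1\le x\le0.
\end{equation}
This holds for $x=-2$. Suppose that it fails, and fix the first $x$ at which equality occurs. On this ray, regard all functions as functions of $r=x-y$, so that $f'=N$. After a change of sign, there are $0\le r_1<r_2=r_1+d$ with
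\begin{equation}\label{eq:touch}
\begin{aligned}
h(r_2)-h(r_1)&=Bd^\beta+\psi(r_2),\\
|h(\tilde r)-h(r)|&\le B(\tilde r-r)^\beta+\psi(\tilde r)\quad\text{for }r\le\tilde r.
\end{aligned}
\end{equation}
Since $\d_xh=N$ and $x$ is minimal,
\begin{equation}\label{eq:first}
N(r_1)\le N(r_2)\quad\text{if }r_1>0.
\end{equation}
As $\psi(r_2)\le2M$, the ray stays in $\Delta_2$ up to $r=r_2+\frac12\le2$. As $Bd^\beta\le2M$, we may assume $d\le\frac14$. Put $L=\beta Bd^{-\gamma}\ge\beta B$, and
\[
\phi(r)=f(r)-h(r_2)+\psi(r_2)+B(r_2-r)^\beta,\qquad r_1\le r\le r_2.
\]
By \eqref{eq:touch},
\begin{equation}\label{eq:phi}
w\le\phi,\qquad w(r_1)=\phi(r_1),\qquad\phi'=N-\beta B(r_2-r)^{-\gamma}\le N-L.
\end{equation}

\smallskip\noindent\emph{Step 1: $w(r_1)>0$, and in particular $r_1>0$.}
Suppose $\phi(r_1)\le0$. Wherever $\phi\le0$ we have $N\le0$. So $\phi$ decreases on $[r_1,r_2]$, and
\[
|\phi(r_2)|\ge|\phi(r_1)|+Bd^\beta.
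\]
If $r_1>0$, \eqref{eq:first} gives $r_1^{-q}\phi(r_1)\le r_2^{-q}\phi(r_2)<0$. Hence $|\phi(r_1)|\ge(r_1/r_2)|\phi(r_2)|$, which is also true if $r_1=0$. Therefore
\[
|\phi(r_2)|\ge Br_2d^{-\gamma}.
\]
Now let $s=d/B$. On $[r_2,r_2+s]$ we have $h\ge m:=h(r_2)-\psi(r_2)-4Ms-Bs^\beta$. Lemma~\ref{lem:ode}(b), applied to $m-f$ with $k=(2r_2)^{1-p}$, gives $m-f(r_2)\le2r_2s^{-\gamma}$. Since $d\le d^\beta\le r_2d^{-\gamma}$,
\[
|\phi(r_2)|\le4Ms+Bs^\beta+2r_2s^{-\gamma}\le\Big(\frac{4M}B+3B^\gamma\Big)r_2d^{-\gamma}.
\]
As $\gamma<1$, the two bounds are incompatible for large $B$.

\smallskip\noindent\emph{Step 2: a lower bound for $N(r_2)$.}
The function $n\mapsto n-q(n/r_2)^{1/p}$ is convex and vanishes at $0$. Let $n$ be the unique positive point where it equals $L$. Since $L^{p-1}r_2\ge(\beta B)^{p-1}$, we have $L\le n\le2L$ for large $B$.

Suppose $n_1:=N(r_1)<n$, and put $W_1=n_1^{1/p}r^q$. Then $\phi-W_1$ vanishes at $r_1$. At any of its zeros in $[r_1,r_2[$, \eqref{eq:phi} gives
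\[
(\phi-W_1)'\le n_1-L-q(n_1/r_2)^{1/p}<0.
\]
Moreover, this derivative tends to $-\infty$ at $r_2$. So $w(r_2)\le\phi(r_2)<W_1(r_2)$, that is $N(r_2)<n_1$, against \eqref{eq:first}. We conclude that $N(r_2)\ge N(r_1)\ge n$.

\smallskip\noindent\emph{Step 3: blow-up beyond $r_2$.}
For $r=r_2+s$ with $0\le s\le\frac12$, put $W=n^{1/p}r^q$ and
\[
Z(s)=f(r)-\big(h(r_1)+B(d+s)^\beta+\psi(r_2)+4Ms\big)-W(r).
\]
By \eqref{eq:touch}, $w\ge W+Z$, with equality at $s=0$. By Step 2, $Z(0)\ge0$. We have $r^{1-p}G(W)=n$ and $n-W'\ge L$. Also
\[
L-L(1+s/d)^{-\gamma}\ge A\min(s,d),\qquad A:=\frac{\gamma L}{4d}.
\]
It follows that
\begin{equation}\label{eq:Z}
Z'\ge r^{1-p}\big(G(W+Z)-G(W)\big)+A\min(s,d)-4M.
\end{equation}
Let $Z_0=\frac12As^2-5Ms\ge-13M^2/A$. Since $AW\ge\frac\gamma4L^{1+1/p}$, we have $Z_0\ge-W$ for large $B$. Using $n/r\le8A/\gamma$, we then get, again for large $B$,
\[
r^{1-p}\big(G(W+Z_0)-G(W)\big)\ge-p\Big(\frac nr\Big)^q\frac{13M^2}A\ge-C_pM^2A^{-1/p}\ge-M.
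\]
So $Z_0$ satisfies the reverse of \eqref{eq:Z} on $[0,d]$, and $Z(d)\ge Z_0(d)=d(\gamma L/8-5M)\ge0$. On $[d,\frac12]$, \eqref{eq:Z} now yields $Z\ge0$ and
\[
Z'\ge2^{1-p}Z^p+\gamma L/8.
\]
For large $L$, this forces blow-up within a length less than $\frac14$. The contradiction proves \eqref{eq:claim}.

\smallskip
Letting $\eta\to0$, we obtain $|h(x,y_1)-h(x,y_2)|\le B|y_1-y_2|^\beta$ in $\Delta_1$. At a point of $\Delta_{1/2}$, apply Lemma~\ref{lem:ode}(b) on the segment $[r,2r]$ of the incoming ray, to $f-\max h$ and to $\min h-f$. This gives $|w|\le(B+2)r^\beta$, hence $|\d_xh|\le Cr^{-\gamma}$. These three bounds imply $\Omega(d)\le Cd^\beta$.
\end{proof}

\begin{proof}[Proof for $p=2$]
Let $K=96M$ and $\vartheta=1-1/(16KM)$. Choose $d_0$ so that $\log\frac1{Kd_0}\ge2$, and $\vartheta\omega(Kd)\le\omega(d)$ for $d\le d_0$. Choose $B\ge32$ so that $\Omega\le B\omega$ on $[d_0,1]$. By induction, it suffices to prove
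\begin{equation}\label{eq:ind}
\Omega(d)\le\vartheta B\omega(Kd)
\end{equation}
when $d\le d_0$ and $\Omega\le B\omega$ on $[Kd,1]$.

Take $x,\tilde x\in[-2d,0]$, and let $E(s)=f(x,-s)-f(\tilde x,-s)$ for $Kd\le s\le1$. A tilde denotes values at $(\tilde x,-s)$. Then $r,\tilde r\in[s/2,s]$, and
\[
E'=r^{-1}\Big(G(w)-G\big(\sqrt{r/\tilde r}\,\tilde w\big)\Big).
\]
The equation for $h$ gives $|h-\tilde h|\le8Md\,\Omega(s)/s$. Since $\omega(s)/s$ is nonincreasing,
\[
\big|w-\sqrt{r/\tilde r}\,\tilde w-E\big|\le12Md\,\frac{\Omega(s)}s\le\eta:=\frac B8\omega(Kd).
\]
For $p=2$ and $s_1\ge s_2$, we have $G(s_1)-G(s_2)\ge\frac12(s_1-s_2)^2$. So $E'\ge(E-\eta)^2/(2s)$ wherever $E>\eta$. By Lemma~\ref{lem:ode}(b),
\begin{equation}\label{eq:E}
E(Kd)\le\eta+\frac2{\log\frac1{Kd}}\le\frac B4\omega(Kd).
\end{equation}

Write $\Omega_*=\Omega(Kd)$. If $\Omega_*\le\frac B2\omega(Kd)$, then \eqref{eq:ind} is clear. Otherwise, by \eqref{eq:E}, $f(\cdot,-Kd)$ oscillates by at most $\Omega_*/2$ on $[-2d,0]$. After a change of sign, it is at most $m-\Omega_*/4$ there, where $m$ is the maximum of $f$ and $h$ on $\Delta_{Kd}$. Put
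\[
\theta=\frac{\Omega_*}{8KM}\le\min\Big(\frac{\Omega_*}4,\frac1{4K}\Big).
\]
Let $\phi$ equal $m$ on $]-\infty,-2d]$ and $m-\theta$ on $[-d,0]$, and be affine in between. Define
\[
\bar f=\phi(x)+\frac{\theta^2}d(x+y+2Kd),\qquad
\bar h=\phi(y)+\frac{\theta^2}d(x+y+2Kd).
\]
Since $|\bar N|\le\theta^2/d$, this is a supersolution in $\Delta_{Kd}$, and $f\le\bar f$ on $y=-Kd$. By Lemma~\ref{lem:comp}, $f,h\le m-\theta+2K\theta^2\le m-\theta/2$ in $\Delta_d$. Thus $\Omega(d)\le\vartheta\Omega_*$, which gives \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mod}]
Consider a triangle of size $d$ contained in $\{t-r\ge\delta\}$. The values of $f$ and $h$ on it form a set of diameter at most $C\omega(d)$. This is trivial if $d\ge\delta/2$, and otherwise follows from Proposition~\ref{prop:osc} by translation and dilation. Each point is a corner of such a triangle with $d=r$. Hence
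\begin{equation}\label{eq:N}
|w|\le C\omega(r),\qquad|N|\le Cb(r),\qquad b(r):=r^{1-p}\omega(r)^p\le\frac{\omega(r)}r.
\end{equation}
Both $b$ and $\omega(r)/r$ are nonincreasing.

It remains to bound $h(x+d,y)-h(x,y)$ and $D=h(x,y)-h(x,y-d)$ by $C\omega(d)$. If $r=x-y\le d$, each pair of points lies in a triangle of size at most $2d$, and we are done. Let $r\ge d$. The first difference is at most $Cd\,b(r)\le C\omega(d)$. For the second, let a tilde denote values at $(x,y-d)$. Then $\d_xD=N-\tilde N$ has the sign of
\[
w-(r/\tilde r)^q\tilde w=-D+(f-\tilde f)+\big(1-(r/\tilde r)^q\big)\tilde w.
\]
By \eqref{eq:N}, the last two terms are $O(\omega(d))$. So $|D|$ decreases in $x$ whenever it exceeds $C\omega(d)$, and the bound propagates from $r=d$.
\end{proof}

\section{The dissipative case}\label{sec:diss}

We now prove Theorem~\ref{th:diss}. Put $\ell=z_0/2$. By Lemma~\ref{lem:exist}, $f$ and $h$ are bounded uniformly in $\e$. They vanish for $x\le-\ell\e$ and for $y\le-r_0-\ell\e$. The region $r\le t$ is $y\ge-r_0/2$.

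As in \cite{CR3}, we compare $f$ with the solution of $\d_yf_\app=-r^{1-p}G(f_\app)$ given by
\[
f_\app=\frac{\kappa P(2x/\e)}{\big(1+(p-1)|\kappa P(2x/\e)|^{p-1}\int_r^{r+t}s^{1-p}ds\big)^\gamma}.
\]
It is supported in the layer $|x|\le\ell\e$, and $|f_\app|\le C\omega(r)$. The approximation is justified in \cite{CR3} down to distances of order $\e^{\alpha/(p-2)}$ from the focus, and of order one if $p=2$. We need it down to distances of order $\e$.

\begin{lem}\label{lem:app}
For $-r_0/2\le y\le-2\ell\e$, we have $|f-f_\app|+|h|\le C\e\,b(|y|)$.
\end{lem}

\begin{proof}
In the layer, $|N|\le Cb(r)$. This is \eqref{eq:N} if $t-r\ge r_0/2$, and it is obvious otherwise, since then $r_0/8\le r\le2r_0$. Let $y_*=-r_0+\ell\e$ and $y_*\le y\le-2\ell\e$. Integrating $\d_xh=N$ across the layer, where $r\ge|y|/2$, gives $|h|\le C\e b(|y|)$ there.

At $t=0$, $f-f_\app=O(\e)$. Before reaching $y=y_*$, an incoming ray meets the support of the solution along a length $O(\e)$, on which $r\ge r_0/2$. So $f-f_\app=O(\e)$ on $y=y_*$. Since $b$ is nonincreasing, Lemma~\ref{lem:ode}(a) gives the bound on $f-f_\app$ in the layer. For $x\ge\ell\e$, compare $(f,h)$ with zero by Lemma~\ref{lem:comp}(b).
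\end{proof}

In this lemma, $\e b(|y|)\le C\omega(\e)$. In particular, $|f|\le C\omega(\e)$ on the line $y=-2\ell\e$. By Lemma~\ref{lem:comp}(b),
\begin{equation}\label{eq:after}
|f|+|h|\le C\omega(\e)\qquad\text{for }y\ge-2\ell\e.
\end{equation}
Since $r\le r_0-t+z_0\e$ on the support of $f_\app$, this proves \eqref{eq:rate}.

\medskip\noindent{\bf The case $p>2$: convergence.}
Let $F^\e,H^\e,F^\e_\app$ be the images of $f,h,f_\app$ under \eqref{eq:dil} with $\lambda=\e$. We keep the letters $x,y,r$ for the new variables, so that $\tau=x+y$ and $\rho=r$. Note that $F^\e=v_-^\e/\mu_\e$ and $H^\e=-v_+^\e/\mu_\e$.

Since $\mu_\e\to0$, the explicit formula shows that
\[
F^\e_\app\to F^0:=\beta^\gamma r^\beta\sigma(2x)
\]
pointwise, with $|F^\e_\app|\le Cr^\beta$. By Lemma~\ref{lem:app},
\begin{equation}\label{eq:tail}
|F^\e-F^\e_\app|+|H^\e|\le C|y|^{-\gamma},\qquad-\frac{r_0}{2\e}\le y\le-2\ell.
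\end{equation}
By \eqref{eq:after}, $F^\e$ and $H^\e$ are uniformly bounded for $y\ge-2\ell$. By Theorem~\ref{th:mod}, on $y\ge-r_0/(4\e)$ the $H^\e$ are equicontinuous and $|F^\e-H^\e|\le Cr^\beta$.

For $|x|\le\ell$ and $R\ge2\ell$, Lemma~\ref{lem:comp}(a) gives
\begin{equation}\label{eq:L1}
\int_{-R}^x|H^\e-H^{\e'}|(x,y)\,dy\le\int_{-\ell}^x|F^\e-F^{\e'}|(s,-R)\,ds.
\end{equation}
As $\e,\e'\to0$, the upper limit of the right side is at most $CR^{-\gamma}$. Since $R$ is arbitrary, all locally uniform limit points of $H^\e$ in $\{x\le\ell\}$ coincide. By Ascoli's theorem and \eqref{eq:tail}, $H^\e$ converges uniformly there.

In $\{x\ge\ell,\ y\ge-R\}$, Lemma~\ref{lem:comp}(b) bounds the distance between the two solutions by
\[
CR^{-\gamma}+\sup_y|H^\e-H^{\e'}|(\ell,y).
\]
With \eqref{eq:tail}, this shows that both components converge uniformly in $\{x\ge\ell\}$. For $|x|<\ell$, Lemma~\ref{lem:ode}(a), started at $y=-R$, shows in the same way that $F^\e$ converges pointwise.

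Call the limit $(F,H)$. It inherits the bounds above, and $H$ is bounded and continuous. Since $|N|\le Cr^{-\gamma}$, dominated convergence shows that $(F,H)$ is a solution. Thus $\Psi=(F,-H)$ solves \eqref{eq:Psi}, and \eqref{eq:asym} holds.

For two solutions of \eqref{eq:Psi}, the analogue of \eqref{eq:L1} holds for all $x\ge-\ell$, and its right side tends to zero as $R\to\infty$. So their continuous components agree. The other components then agree by Lemma~\ref{lem:ode}(a).

\medskip\noindent{\bf The case $p>2$: the limit is not trivial.}
Suppose $\Psi(\tau_0,\cdot)\equiv0$. Away from the axis the system is locally Lipschitz, so by backward uniqueness $\Psi=0$ in $\{\tau\le\tau_0,\ \tau+\rho>\tau_0\}$. Then $\sigma=0$ on $]\tau_0,\infty[$, that is $\tau_0\ge z_1$.

Let $x_1=z_1/2$. For $x\ge x_1$ we have $F^0=0$. So $F$ is bounded there, $F\to0$ as $y\to-\infty$, and $|N|\le Cr^{1-p}(|F|+|H|)$. Since $p>2$, $H$ has a limit as $x\to\infty$, so $\Psi_{\rm out}$ exists.

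Assume from now on that $\Psi_{\rm out}\equiv0$. Let $m(s)$ be the supremum of $|F|+|H|$ on $\{x\ge x_1,\ r\ge s\}$. Integrating both equations from $r=\infty$ gives
\[
m(s)\le C\int_s^\infty r^{1-p}m(r)\,dr.
\]
By Gronwall's lemma, $m=0$. Hence
\begin{equation}\label{eq:zero}
H(x_1,\cdot)\equiv0.
\end{equation}
On the other hand, $H(x_1,y)=\int_{-\ell}^{x_1}N\,dx$. By \eqref{eq:tail}, $|y|^\gamma N\to\beta^{p\gamma}\sigma(2x)$ uniformly in this integral as $y\to-\infty$. Therefore $\int\sigma=0$.

It remains to exclude that $P$ has no zero just to the left of $z_1$. After a translation and a change of sign, this means that $x_1=0$, and $F^0=\beta^\gamma r^\beta$ in a strip $-\delta<x<0$.

We first show that $(F,H)$ is self-similar in this strip. Let $(F_\lambda,H_\lambda)$ be its image under \eqref{eq:dil}, with $0<\lambda<1$. Fix $y_0<0$, and for $\max(-\delta,y_0)<x<0$ put
\[
D(x)=\sup_{y\le y_0}|H-H_\lambda|(x,y).
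\]
Since $F-F_\lambda\to0$ as $y\to-\infty$, Lemma~\ref{lem:ode}(a) gives $|F-F_\lambda|\le D(x)$ for $y\le y_0$. Both solutions satisfy $|w|\le Cr^\beta$, so $|N-N_\lambda|\le CD(x)/r$. By \eqref{eq:zero},
\[
D(x)\le C\int_x^0\frac{D(s)}{s-y_0}\,ds,
\]
and so $D=0$.

Thus $F=r^\beta A(\theta)$ and $H=r^\beta B(\theta)$, where $\theta=-x/r\in\,]0,\infty[$. With $W=A-B$, the equations become
\[
\beta A-\theta A'=G(W)=\beta B-(1+\theta)B',\qquad A(0+)=\beta^\gamma,\quad B(0+)=0.
\]
Putting $\varphi=B-\theta W$, we deduce
\begin{equation}\label{eq:W}
\varphi'=-(1+\beta)W,\qquad
\theta(1+\theta)W'=\beta W-G(W)+\beta(2\theta W+\varphi).
\end{equation}
As $\theta\to0$, $2\theta W+\varphi\sim\gamma\beta^\gamma\theta>0$. If $W$ were nonincreasing near $0$, we would have $0<W\le\beta^\gamma$ there, so $\beta W\ge G(W)$, and \eqref{eq:W} would give $W'>0$. Hence $W>0$ and $W'>0$ at some point.

At a first later zero of $W'$, differentiating \eqref{eq:W} would give
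\[
\theta(1+\theta)W''=\beta\gamma W>0,
\]
which is impossible. So $W$ increases to a limit $W_\infty>0$, which is finite because $|F-H|\le Cr^\beta$. Then $B=\varphi+\theta W\sim-\beta W_\infty\theta$ as $\theta\to\infty$. For fixed $x$, this means that $H\sim-\beta W_\infty|x|r^{-\gamma}$ as $r\to0$. This contradicts the boundedness of $H$.

\medskip\noindent{\bf The case $p=2$.}
Now $\kappa=a/4$. Put $\nu=1/|\log\e|$, $\eta=\nu^2\log(1/\nu)$, and
\[
\Pi(x,s)=\frac{\kappa P(2x)}{1+\kappa|P(2x)|s},\qquad\phi(x)=\Pi(x,1/\nu).
\]
For $s>0$ we have $\d_s\Pi=-G(\Pi)$, $|\Pi|\le1/s$ and $|\d_x\Pi|\le C$. In particular, a bounded change of $s\ge1/(2\nu)$ changes $\Pi$ by $O(\nu^2)$.

Dilate the variables by $\e$ as before, and keep the names $f,h$. By Lemma~\ref{lem:app} and \eqref{eq:after}:
\begin{itemize}
\item for $y\le-2\ell$, $h=O(\nu^2)$, and $f=O(\nu^2)$ if moreover $x\ge\ell$;
\item $f(x,-2\ell)=\phi(x)+O(\nu^2)$;
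\item for $y\ge-2\ell$, $f$ and $h$ are $O(\nu)$.
\end{itemize}

Consider first the triangle $-2\ell\le y\le x\le2\ell$. We have $|\phi(x)-\phi(y)|\le g(r):=\min(Cr,2\nu)$. For $r\le4\ell$,
\[
m(r):=4\int_0^rg(s)^2\frac{ds}s\le C\nu\log(1/\nu)\,g(r).
\]
So $m=O(\eta)$, and $2m\le g$ for small $\e$. The pair
\[
\bar f=\phi(x)+m(4\ell)-m(r)+C\nu^2,\qquad
\bar h=\phi(y)+m(4\ell)+m(r)+C\nu^2
\]
satisfies $\d_y\bar f=\d_x\bar h=4g^2/r\ge|\bar N|$, so it is a supersolution. Apply Lemma~\ref{lem:comp}(b), and repeat the argument with the signs changed. In the triangle, we obtain
\[
f=\phi(x)+O(\eta),\qquad h=\phi(y)+O(\eta).
\]

Next let $x\ge2\ell$ and $-2\ell\le y\le\ell$. There $r\ge\ell$, so $N=O(\nu^2)$ and $f=O(\nu^2)$. Lemma~\ref{lem:ode}(a), applied to $\d_xh=-r^{-1}G(h-f)$, gives
\[
h=\Pi\Big(y,\frac1\nu+\log\frac r{2\ell-y}\Big)+O(\eta).
\]
Finally, $f=O(\eta)$ on the whole line $y=\ell$, so $f$ and $h$ are $O(\eta)$ for $y\ge\ell$.

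In every region, $h=\Pi\big(y,1/\nu+\log(1+r)\big)+O(\eta)$, and $f=O(\eta)$ if $x\ge\ell$. In the original variables, this is the last part of Theorem~\ref{th:diss}.\qed

\section{The accretive case}\label{sec:acc}

An approximation argument cannot by itself reach the blow-up time. We use one only ahead of the first ray on which the profile is largest, and conclude by monotonicity.

For $a<0$, the equations are
\[
(\d_t\pm\d_r)v_\pm=k(r)G(v_-+v_+),\qquad k(r)=\kappa^{p-1}r^{1-p}.
\]
Before time $r_0-z_0\e$ the solution vanishes near the axis, so it can be continued as long as it is bounded. Let $T^\e$ be its lifespan, and $R=r_0-T^\e_\app$.

If $\alpha=0$, then $R$ is a constant. If $\alpha>0$, then $I_+=O(\e^\alpha)$ on $[0,r_0]$, and $R^{p-2}\sim(\kappa m_-)^{p-1}/\beta$. In both cases $\eta:=\e/R\to0$ and $c\le Rk(R)\le C$. Hence, for small $\delta>0$,
\begin{equation}\label{eq:I}
c\delta\le\big|I_-(T^\e_\app\pm\delta R)-I_-(T^\e_\app)\big|\le C\delta.
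\end{equation}
The same holds for $I_+$ if $\alpha=0$. Define
\[
V_\pm=\frac{P_\pm(r_0,z)}{\big(1-|P_\pm(r_0,z)|^{p-1}I_\pm(t)\big)^\gamma}\bigg|_{z=(r\mp t-r_0)/\e},
\]
so that $(\d_t\pm\d_r)V_\pm=k(r_0\pm t)G(V_\pm)$. The next lemma is a localized form of \cite[Proposition~5.1]{CR3}.

\begin{lem}\label{lem:acc}
Let $T=T(\e)\le r_0-R/2$ and $\zeta\in\R$. Let $\mathcal K$ be the set $\{0\le t\le T\}$, or its intersection with one of the sets $\{r+t\le r_0+\e\zeta\}$ and $\{r-t\ge r_0+\e\zeta\}$. Suppose that $V_\pm$ are defined and bounded on $\mathcal K$, uniformly in $\e$. Then for small $\e$, $|v^\e_\pm-V_\pm|\le C\eta$ on $\mathcal K\cap\{t<T^\e\}$.
\end{lem}

\begin{proof}
On the supports, $k(r)\le Ck(r_0-t)\le C/R$. On that of $V_\pm$, $k(r)=k(r_0\pm t)(1+O(\eta))$. Also $\int_0^Tk(r_0-t)dt\le C$. Let $E(t)$ be the largest error on $\mathcal K$ up to time $t$. While $E\le1$,
\[
|(\d_t\pm\d_r)(v_\pm^\e-V_\pm)|\le Ck(r_0-t)\big(E(t)+\eta+|V_\mp|\big).
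\]
Backward characteristics stay in $\mathcal K$ until they reach $t=0$ or the region where everything vanishes. Those of speed $\pm1$ spend a time $O(\e)$ in the support of $V_\mp$. Hence
\[
E(t)\le C\eta+C\int_0^tk(r_0-s)E(s)\,ds,
\]
and Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acc}]
Fix a small $\delta>0$. By \eqref{eq:I}, $V_\pm$ are uniformly bounded for $t\le T^\e_\app-\delta R$. Lemma~\ref{lem:acc} gives $T^\e>T^\e_\app-\delta R$ for small $\e$.

Now put $T=T^\e_\app+\delta R$, and suppose that $T^\e>T$ along a sequence $\e\to0$. Assume first that $m_-^{p-1}I_-(T^\e_\app)=1$. Let $z_*$ be the smallest point where $|P|=m_-$. We may assume $P(z_*)>0$. Choose $\zeta<z_*$, independent of $\delta$, with $P\ge m_-/2$ on $[\zeta,z_*]$.

Then $\max_{z\le\zeta}|P|<m_-$. By \eqref{eq:I}, if $\delta$ is small enough, $V_-$ is uniformly bounded on
\[
\mathcal K=\{0\le t\le T,\ r+t\le r_0+\e\zeta\}.
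\]
So is $V_+$, which vanishes there after time $t_1=z_0\e$. Consider the band
\[
\mathcal B=\{t_1\le t\le T,\ \e\zeta\le r+t-r_0\le\e z_*\}.
\]
By Lemma~\ref{lem:acc}, $v_+^\e=O(\eta)$ on its side $r+t=r_0+\e\zeta$. The same lemma on $\{t\le t_1\}$ shows that $v_+^\e=O(\eta)$ and $v_-^\e=P+O(\eta)$ on its bottom.

As long as $v_-^\e+v_+^\e>0$ in $\mathcal B$, both components increase along their characteristics. Then $v_+^\e\ge-C_0\eta$ and $v_-^\e\ge m_-/2-C_0\eta$, for some constant $C_0$. By continuity, these inequalities hold in all of $\mathcal B$ for small $\e$.

On the ray $r+t=r_0+\e z_*$, the positive function $\phi=v_-^\e-C_0\eta$ therefore satisfies
\[
\phi'\ge(1-C\eta)k(r_0-t)\phi^p,\qquad\phi(t_1)=m_-+O(\eta).
\]
Lemma~\ref{lem:ode}(b) gives $m_-^{p-1}I_-(T)\le1+C\eta$. But this quantity is at least $1+c\delta$ by \eqref{eq:I}, a contradiction.

The remaining case is $m_+^{p-1}I_+(T^\e_\app)=1$, which for small $\e$ occurs only if $\alpha=0$. The argument is then the same with the two components exchanged. One takes for $z_*$ the largest point where $|P_+(r_0,\cdot)|=m_+$, chooses $\zeta>z_*$, and uses the region $r-t\ge r_0+\e\zeta$.

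Thus $|T^\e-T^\e_\app|\le\delta R$ for small $\e$. Since $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{JMR00b}

\bibitem[CL03]{CL} R.~Carles and D.~Lannes, \emph{Focusing of a pulse with arbitrary phase shift for a nonlinear wave equation}, Bull. Soc. Math. France \textbf{131} (2003), 289--306.

\bibitem[CR02]{CR1} R.~Carles and J.~Rauch, \emph{Focusing of spherical nonlinear pulses in $\R^{1+3}$}, Proc. Amer. Math. Soc. \textbf{130} (2002), 791--804.

\bibitem[CR04a]{CR2} R.~Carles and J.~Rauch, \emph{Focusing of spherical nonlinear pulses in $\R^{1+3}$, II. Nonlinear caustic}, Rev. Mat. Iberoamericana \textbf{20} (2004), 815--864.

\bibitem[CR04b]{CR3} R.~Carles and J.~Rauch, \emph{Focusing of spherical nonlinear pulses in $\R^{1+3}$, III. Sub and supercritical cases}, Tohoku Math. J. \textbf{56} (2004), 393--410; arXiv:math/0212288.

\bibitem[Har09]{Ha} A.~Haraux, \emph{$L^p$ estimates of solutions to some non-linear wave equations in one space dimension}, Int. J. Math. Model. Numer. Optim. \textbf{1} (2009).

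\bibitem[IL90]{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[JMR95]{JMR1} J.-L.~Joly, G.~M\'etivier and J.~Rauch, \emph{Focusing at a point and absorption of nonlinear oscillations}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3921--3969.

\bibitem[JMR00a]{JMR2} J.-L.~Joly, G.~M\'etivier and J.~Rauch, \emph{Caustics for dissipative semilinear oscillations}, Mem. Amer. Math. Soc. \textbf{144} (2000), no.~685.

\bibitem[JMR00b]{JMR3} J.-L.~Joly, G.~M\'etivier and J.~Rauch, \emph{Nonlinear hyperbolic smoothing at a focal point}, Michigan Math. J. \textbf{47} (2000), 295--312.

\bibitem[KNV07]{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

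\bibitem[Lia09]{Li} J.~Liang, \emph{Hyperbolic smoothing effect for semilinear wave equations at a focal point}, J. Hyperbolic Differ. Equ. \textbf{6} (2009).

\bibitem[WY16]{WY} K.~Wakasa and B.~Yordanov, \emph{Global regularity for supercritical nonlinear dissipative wave equations in 3D}, arXiv:1606.06886.

\end{thebibliography}

\end{document}
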